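\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\G{\Gamma}
\def\g{\gamma}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\re{{\rm Re}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{The KP equation and period matrices of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Novikov's conjecture does not extend to infinite genus: there is an indecomposable infinite matrix whose theta-function solves the KP equation, but which is not a period matrix. We prove that the conjecture does hold when the spectral parameters are separated and the amplitudes are small.
\end{abstract}

\section{Introduction}

Novikov conjectured, and Shiota proved \cite{shiota}, that an indecomposable Riemann matrix whose theta-function solves the KP equation is the period matrix of a curve. By a theorem of Krichever \cite{kr-tri}, the same conclusion follows from the existence of one trisecant of the Kummer variety. For other proofs and recent accounts see \cite{acp,gx}.

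Most periodic solutions of soliton equations require theta-functions of infinitely many variables. These were introduced by McKean and Trubowitz \cite{mt} for the spectral curves of Hill operators. They were constructed for wider classes of surfaces in \cite{mss,ich} and in the monograph of Feldman, Kn\"orrer and Trubowitz \cite{fkt}, which also contains a Torelli theorem. These works go from a surface of infinite genus to a solution of the KdV or KP equation. Our subject is the converse problem: {\it does the KP equation characterize period matrices of infinite genus?} The proofs in finite genus use the compactness of the abelian variety and the finite dimension of its spaces of sections, and we know of no earlier result on this question.

Let $L$ be the group of integer sequences with finitely many non-zero terms, and let $e_j$ be its standard basis. For a complex sequence $z$ and an infinite symmetric matrix $B$ we write $z(n)=\sum z_jn_j$, $B(n,m)=\sum B_{jk}n_jm_k$ and $B[n]=B(n,n)$. We call $B$ {\it admissible} if it satisfies the convergence condition of \cite{fkt}: for some $t_j\in(0,1)$ and $0<\b<1/2$,
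\begin{equation}\label{adm}
\re B[n]\le \sum_j n_j^2\ln t_j\quad (n\in L),\qquad \sum_j t_j^{\,\b}<\infty .
\end{equation}
The theta-function and the Kummer map $K=(K_\e)$, $\e\in L/2L$, are given by
\begin{equation}\label{theta}
\theta(z)=\sum_{n\in L}e^{B[n]/2+z(n)},\qquad
K_\e(z)=\sum_{m\in \e+2L}e^{B[m]/4+z(m)} .
\end{equation}
We take the KP equation for $\tau=\theta(Ux+Vy+Wt+z)$ in the bilinear form
$(D_x^4+3D_y^2-4D_xD_t+d)\,\tau\cdot\tau=0$, where $d$ is a constant. Its Fourier expansion in $z$ is the system
\begin{equation}\label{kp}
\sum_{m\in\e+2L}P(m)\,e^{B[m]/4}=0,\qquad P(m)=U(m)^4+3V(m)^2-4U(m)W(m)+d ,
\end{equation}
with one equation for each $\e\in L/2L$.

The class of surfaces has to be specified, because on an arbitrary open surface the normalized differentials are not unique. Let $\G$ be a Riemann surface with cycles $\A_j,\B_j$, $j\ge1$. We assume that it is exhausted by compact bordered surfaces $\G_N$ of genus $N$, where $N$ runs over an infinite set, and that $\A_j,\B_j$, $j\le N$, form a canonical homology basis of $\G_N$ modulo the boundary. We call $\G$ {\it regular} if

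(i) the cycles $\A_j$ are the cores of disjoint annuli $\tau_j<|\xi|<1$, those with $j\le N$ lying in $\G_N$, and $\sum\tau_j^{\,\b}<\infty$ for some $0<\b<1/2$;

(ii) a square integrable holomorphic differential with zero $\A$-periods vanishes.

\noindent
These are the two properties by which the period matrix and the theta-function are defined in \cite{fkt}. Nothing else is required of the ends of $\G$. A regular surface has unique square integrable holomorphic differentials $\omega_j$ with $\oint_{\A_k}\omega_j=2\pi i\delta_{jk}$, and its period matrix $B_{jk}=\oint_{\B_k}\omega_j$ is admissible (see Lemma 2.1). Adding $2\pi i$ times a symmetric integer matrix to $B$ multiplies each $K_\e$ and each equation (\ref{kp}) by a non-zero constant. We therefore compare matrices modulo $2\pi i$.

The first theorem answers the question in the negative, for the KP equation and for trisecants at once.

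\begin{theo}
There exist an admissible matrix $B$, sequences $U\ne0,V,W$ and a constant $d$ with the following properties.

$(A)$ The numbers $2\pi i$ and $B_{jk}$, $j\le k$, are linearly independent over $\mathbb Q$. In particular $B$ is indecomposable: no two non-zero vectors of $L$ are $B$-orthogonal modulo $2\pi i$.

$(B)$ For bounded $z$ the function $\theta(Ux+Vy+Wt+z)$ is entire in $x,y,t$, and all the equations (\ref{kp}) hold. The Kummer map has a trisecant: there are three pairwise independent but linearly dependent vectors $K(Z^1),K(Z^2),K(Z^3)$.

$(C)$ In no basis of $L$ is $B$ congruent modulo $2\pi i$ to the period matrix of a regular surface.
\end{theo}

A positive result thus needs an extra assumption. If $U_j\neq0$, define the {\it spectral parameters} $a_j,b_j$ and their size $p_j$ by
\begin{equation}\label{ab}
U_j=a_j-b_j,\qquad V_j=a_j^2-b_j^2,\qquad p_j=(1+|a_j|)(1+|b_j|).
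\end{equation}
We call them {\it separated} if any two terms of the sequence $a_1,b_1,a_2,b_2,\ldots$ are at distance at least $1$. An example is given by the wave numbers of the periodic KdV equation, $U_j=2\pi ij$, $V_j=0$.

\begin{theo}
There is an absolute constant $\eta_0>0$ with the following property. Let $B$ satisfy (\ref{adm}), let $U,V$ have separated spectral parameters, and suppose that for some $\mu_j\ge p_j$
\begin{equation}\label{small}
|\re B_{jk}|\le\ln\mu_k\quad (j\ne k),\qquad \eta:=\sum_j t_j\,\mu_j^{40}\le\eta_0 .
\end{equation}
Then the following conditions are equivalent.

$(A)$ There are $W$ and $d$, with $|W_j|\le\mu_j^3$, for which all the equations (\ref{kp}) hold.

$(B)$ There are $W$ and $d$, with $|W_j|\le\mu_j^3$, for which (\ref{kp}) holds for $\e=0$, for all $\e=e_j$ and for all $\e=e_i+e_j$.

$(C)$ Modulo $2\pi i$, $B$ is the period matrix of a regular surface uniformized by a Schottky group of infinite rank. The $j$-th generator has fixed points within $1/20$ of $a_j,b_j$ and a multiplier of modulus at most $3t_j$, and $U,V$ are the Poincar\'e series (\ref{uvw}) of this group.
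\end{theo}

The proof applies to finite matrices as well, with a constant that does not depend on the genus. The separation cannot be omitted, since the matrix of Theorem 1.1 can be chosen to satisfy all the other assumptions. We do not know whether the smallness condition can be replaced by $\eta<\infty$. In this respect the positive result is partial.

In Section 2 we prove Theorem 1.1. The matrix is a limit of period matrices of compact surfaces on which very thin handles are attached more and more densely. Limits of this kind are familiar from the theory of potentials with Cantor spectrum \cite{pt}. The difficulty is to show that no {\it other} surface has the limiting periods. For this we attach to $B$ a number which measures the largest holomorphic disc of solutions of one of Fay's identities. It is positive for regular surfaces and upper semicontinuous, and a theorem of Welters \cite{wel} bounds it by a Schwarz constant of the approximating surface.

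Sections 3 and 4 contain the proof of Theorem 1.2. We construct a Schottky group with prescribed $U,V$ and prescribed diagonal of $B$, and then show that these data determine a solution of (\ref{kp}) uniquely. In finite genus, the study of (\ref{kp}) near degenerate matrices goes back to Dubrovin \cite{dub}, and the use of Schottky groups for the KP equation to Bobenko (see \cite{bbeim}). In infinite genus the perturbation terms in (\ref{kp}) are not uniformly small compared with the main terms, and we need a cancellation between them (Lemma 4.2).

\section{Limits of Jacobians}

Let $B$ be an admissible matrix, or a finite symmetric matrix with negative definite real part, and put $\|n\|^2=-\re B[n]$. Let $\mathbb D$ be the unit disc. By a {\it Fay disc} for $B$ we mean a family of sequences $Z_s$, with coordinates holomorphic in $s\in\mathbb D$, such that
\begin{equation}\label{bound}
Z_0=0,\qquad |Z_s(n)|\le2\|n\|\quad(n\in L),
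\end{equation}
and such that for every $s$ the vectors
\begin{equation}\label{three}
K(Z_s),\qquad K(0),\qquad \partial_{\dot Z_s}\partial_{\dot Z_0}K(0)
\end{equation}
are linearly dependent. The dot is the derivative in $s$. By (\ref{bound}) and the Cauchy estimate, the $m$-th term of each series in (\ref{three}) is bounded by
\begin{equation}\label{dom}
C_s\,e^{-\|m\|^2/8},
\end{equation}
where $C_s$ depends only on $s$. By (\ref{adm}) this is summable over every coset $\e+2L$. Set
$$\kappa(B)=\sup|\dot Z_0(e_1)|,$$
the supremum being taken over all Fay discs.

We use the norm $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$. On a compact surface Riemann's relations give $\|\sum n_j\omega_j\|^2=2\pi\|n\|^2$. On an annulus $\tau<|\xi|<1$ a holomorphic differential with period $2\pi in$ has $\|\omega\|^2\ge2\pi n^2|\ln\tau|$. Hence, if the $\A$-cycles of a compact surface are the cores of disjoint annuli with parameters $\tau_j$, then
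\begin{equation}\label{ann}
\re B[n]\le\sum n_j^2\ln\tau_j .
\end{equation}

\begin{lem}
On a regular surface the normalized differentials exist, and the period matrix $B$ is admissible. For every non-zero $n\in L$ there is a Fay disc for $B$ with $\dot Z_0(n)\ne0$.
\end{lem}
{\it Proof.} Close up $\G_N$ by discs, and let $\omega_j^N$ and $B^N$ be the normalized differentials and the period matrix of the compact surface so obtained. We have
$$\|\omega_j^N\|^2\le2\pi\Big|\oint_{\B_j}\omega_j^N\Big|\le C_j\|\omega_j^N\|,$$
with $C_j$ independent of large $N$. Thus the $\omega_j^N$ form a normal family, and their limits are normalized and square integrable. By (ii) the limit $\omega_j$ is unique. Consequently $B^N\to B$ entry by entry. All the $B^N$ satisfy (\ref{ann}), and so does $B$.

Choose a coordinate disc $|s|<2$ on $\G$ at whose center $\sum n_j\omega_j$ does not vanish, and put $Z^N_s=\int_0^s\omega^N$ for $|s|<1$. The mean value inequality gives (\ref{bound}) for $B^N$. By Fay's identity \cite[Corollary 2.12]{fay}, for two points $P,Q$ of a compact surface and $Z=\int_Q^P\omega$, the function $\theta(z+Z)\theta(z-Z)$ is a linear combination of $\theta^2$ and $\theta^2\,\partial_{\omega(P)}\partial_{\omega(Q)}\ln\theta$. In view of the formula $\theta(z+w)\theta(z-w)=\sum_\e K_\e(z)K_\e(w)$, this says that $Z^N$ is a Fay disc for $B^N$. Linear dependence means the vanishing of the $3\times3$ minors. By (\ref{dom}) and (\ref{ann}) we may let $N\to\infty$ in each minor. The lemma is proved.

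\begin{lem}
Let $B^\circ$ be a symmetric $N\times N$ matrix with negative definite real part, and let $c>0$. There is $\delta>0$ such that $\kappa(B)\le\kappa(B^\circ)+c$ for every $B$, finite or infinite, whose upper left $N\times N$ block is within $\delta$ of $B^\circ$ and for which
$\sum_{m\notin\mathbb Z^N}e^{-\|m\|^2/8}\le\delta$.
\end{lem}
{\it Proof.} Otherwise there is a sequence of such matrices, with $\delta\to0$, which have Fay discs with $|\dot Z_0(e_1)|>\kappa(B^\circ)+c$. By (\ref{bound}) we may assume that the first $N$ coordinates of these discs converge. Consider the coordinates of (\ref{three}) with $\e\in\mathbb Z^N$. By (\ref{dom}) the terms with $m\notin\mathbb Z^N$ contribute at most $C_s\delta$, and the remaining sums converge to the corresponding sums for $B^\circ$. So the limit is a Fay disc for $B^\circ$ with $|\dot Z_0(e_1)|\ge\kappa(B^\circ)+c$, which is impossible.

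\medskip
For an open subset $Y'$ of a marked compact surface, let $h(Y')$ be the supremum of $|\phi^*\omega_1/ds|$ at $s=0$ over all holomorphic maps $\phi:\mathbb D\to Y'$.

\begin{lem}
If $B$ is the period matrix of a compact non-hyperelliptic surface $Y$ of genus at least $5$, then $\kappa(B)\le2h(Y)$.
\end{lem}
{\it Proof.} We use two known facts. The vectors $K(0)$ and $\partial_j\partial_kK(0)$, $j\le k$, are linearly independent \cite[Proposition 1.1]{vgvdg}. In genus at least $5$, the points $z$ of the Jacobian for which $K(z)$ lies in their span are exactly the points of the surface $Y-Y$ \cite{wel}.

Let $Z$ be a Fay disc with $\dot Z_0\neq0$. Where $\dot Z_s\ne0$, the last two vectors in (\ref{three}) are independent. Hence $Z_s\in Y-Y$ for these $s$, and by continuity for all $s$. Since $Y$ is not hyperelliptic, the difference map $Y\times Y\to Y-Y$ is an isomorphism over the complement of $0$. Therefore $Z_s=\phi_1(s)-\phi_2(s)$, where $\phi_1,\phi_2$ are holomorphic maps to $Y$ defined outside a discrete subset of $\mathbb D$. They extend to $\mathbb D$ by Picard's theorem. Then $dZ_s(e_1)=\phi_1^*\omega_1-\phi_2^*\omega_1$, and the lemma follows.

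\medskip
Let $S\subset Y$ be a finite set divided into pairs. Identifying the two points of each pair gives a nodal curve $Y_0$. Let $Y_\rho$ be the standard family which smooths each node by $xy=\rho$. We take $\rho>0$ and use the vanishing cycles as the new $\A$-cycles. The behavior as $\rho\to0$ is described in \cite[Chapter III]{fay}. The normalized differentials are holomorphic sections of the relative dualizing sheaf. The old ones, and the normalized bidifferential, tend away from $S$ to those of $Y$. The new diagonal periods are $\ln\rho+O(1)$. All other periods have finite limits, and the old block tends to the period matrix of $Y$. If $Y$ is not hyperelliptic, then neither is $Y_\rho$ for small $\rho$.

\begin{lem}
Let $Y$ have genus at least $2$, and let $c>0$. If $S$ is sufficiently dense in $Y$, then $h(Y_\rho)<c$ for all small $\rho>0$.
\end{lem}
{\it Proof.} The holomorphic maps $\mathbb D\to Y$ form a compact family. If a sequence of them tends to a non-constant map, then their images eventually contain a fixed open set. Hence $h(Y\setminus S)<c$ for sufficiently dense $S$.

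Fix such $S$ and consider maps $\phi_\rho:\mathbb D\to Y_\rho$ with $\rho\to0$. The curve $Y_0$ contains no entire curve. By Brody's lemma \cite{brody} a subsequence converges, in the total space of the family, to a map $\phi:\mathbb D\to Y_0$. Near a node the functions $x\circ\phi_\rho$ and $y\circ\phi_\rho$ have no zeros. By Hurwitz's theorem, $\phi$ either is constant or omits the nodes.

Near a node $\omega_1=\sum f_{kl}\,x^ky^l\,dx/x$. Here $f_{kk}=0$, because the period over the vanishing cycle is zero for all $\rho$. So $\omega_1$ is the restriction to $Y_\rho$ of the differential of the holomorphic function $\sum_{k\ne l} f_{kl}\,x^ky^l/(k-l)$. It follows that $\phi_\rho^*\omega_1$ tends to zero if $\phi$ is constant, and to $\phi^*\omega_1$ otherwise. Thus $\limsup h(Y_\rho)\le h(Y\setminus S)$. The lemma is proved.

\medskip\noindent
{\bf Proof of Theorem 1.1.} Consider a marked compact surface with a point and a local parameter there. It defines a solution $U\ne0,V,W,d$ of (\ref{kp}), given by polynomials in the Taylor coefficients at that point of the normalized differentials and bidifferential \cite{kr1,dub}. Four more general points, joined by paths, define a trisecant $Z^1,Z^2,Z^3$ by Fay's formula \cite{fay}. The vectors $Z^l$ are halves of sums of integrals of $\omega$ along these paths. All surfaces below carry such points and paths, and the sets $S$ are chosen disjoint from them.

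We construct non-hyperelliptic surfaces $Y^r$ of genera $5\le N_1<N_2<\cdots$ with period matrices $B^r$, together with numbers $t_j\in(0,1)$ and $\mu_j\ge2$. Let $\delta_r$ be the number given by Lemma 2.2 for $B^r$ and $c=1/r$. The requirements at the $r$-th stage are these.

(a) The form $\re B^r[n]-\sum_{j\le N_r} n_j^2\ln t_j$ is negative definite. The $j$-th coordinates of $U,V,W,Z^l$ are less than $\ln\mu_j$ in modulus, and $t_j\le\mu_j^{-j}$ for $j>N_1$.

(b) For every $q\le r$ the upper left block of $B^r$ of size $N_q$ differs from $B^q$ by less than $\delta_q$, and
$\sum_{m\in\mathbb Z^{N_r}\setminus\mathbb Z^{N_q}}\prod_j t_j^{\,m_j^2/8}<\delta_q$.

(c) The numbers $2\pi i$ and $B^r_{jk}$, $j\le k$, are independent over $\mathbb Q$, and $\kappa(B^r)<1/r$ if $r>1$.

The entries of the period matrix satisfy no affine linear relation identically on Teichm\"uller space, as one sees from (\ref{per}) below when the multipliers tend to zero. So the independence in (c) holds on a dense set. In particular we can choose $Y^1$, and then $t_j,\mu_j$ for $j\le N_1$.

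Given $Y^r$, choose $S$ by Lemma 2.4 with $c=1/(2r+2)$. The new coordinates of $U,V,W,Z^l$ have finite limits as $\rho\to0$, and we choose the new $\mu_j$ so that $\ln\mu_j$ exceeds their moduli. Next we choose the new $t_j$ so small that the conditions on them in (a) and (b) hold. For small $\rho$ the surface $Y^r_\rho$ then satisfies (a) and (b), because its new diagonal periods tend to $-\infty$ while the other periods converge. By Lemma 2.3 it has $\kappa<1/(r+1)$. All these conditions are open, the last one by Lemma 2.2. A small deformation gives $Y^{r+1}$ satisfying (c) as well.

In this step the old entries of $B,U,V,W,Z^l$, the constant $d$ and the old coordinates of $K(Z^l)$ can be made to change as little as we please. We make the changes summable, so that limits exist. Enumerate the non-trivial rational linear forms in $2\pi i$ and the $B_{jk}$. At stage $r$ we also restrict all later changes so that the following finitely many quantities remain non-zero in the limit: those of the first $r$ forms that are already defined, a coordinate of $U$, and a $2\times2$ minor of each pair $K(Z^l),K(Z^{l'})$.

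The limit matrix $B$ is admissible by (a) and has property $(A)$. Condition (a) also gives summable majorants for the series (\ref{kp}), for $K_\e(Z^l)$, and for $\theta(Ux+Vy+Wt+z)$ with bounded $x,y,t,z$. So the identities pass to the limit, which proves $(B)$. By (b), (c) and Lemma 2.2 we have $\kappa(B)\le2/r$ for all $r>1$. Hence $\kappa(B)=0$. The notion of a Fay disc does not depend on the basis of $L$ or on the representative of $B$ modulo $2\pi i$. Therefore Lemma 2.1 gives $(C)$. Theorem 1.1 is proved.

\medskip
{\it Remark.} The construction can also maintain the open conditions $U_j\ne0$, $p_j<\mu_j$ and the strict inequalities (\ref{small}). Start with a small smoothing of a general rational curve with five nodes, and take $S$ general, with the two points of each pair close together. For new $j$ and old $k$ the period $B_{jk}$ tends to the integral of $\omega_k$ between the points of the $j$-th pair, so it is small. The remaining inequalities are secured by the choice of the new $\mu_j$ and $t_j$. Thus Theorem 1.2 is false without separation.

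\section{Schottky groups of infinite rank}

From now on we work under the assumptions of Theorem 1.2. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, and $\eta_0$ is small compared with them. Put
$$\la x\ra=1+|x|,\qquad u_j=|a_j-b_j|,\qquad \sigma_j=u_j/p_j .$$
Then $1\le u_j\le p_j-1$. We often use the inequality
\begin{equation}\label{peetre}
\la y\ra\le\la x\ra\,\la x-y\ra .
\end{equation}

Take any $\a_j,\b_j,q_j$ with $|\a_j-a_j|\le1/20$, $|\b_j-b_j|\le1/20$ and $0<|q_j|\le3t_j$. Define M\"obius transformations $\g_j$ by
$$\zeta_j\circ\g_j=q_j\zeta_j,\qquad \zeta_j(\l)=\frac{\l-\a_j}{\l-\b_j}.$$
Let $D_j^+$ and $D_j^-$ be the discs of radius $1/4$ centered at $a_j$ and $b_j$. They contain the discs $|\zeta_j|^{\pm1}<r_j$, where $r_j=1/(20p_j)$. Let $F$ be the plane with the smaller discs $|\zeta_j|^{\pm1}<|q_j|^{1/2}$ removed. Gluing its boundary circles by the $\g_j$ gives a connected Riemann surface $\G$. The $j$-th glued circle $\A_j$ is the core of the annulus
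\begin{equation}\label{handle}
H_j=\{\tau_j<|\zeta_j/r_j|<1\},\qquad \tau_j=|q_j|/r_j^2\le Ct_jp_j^2 .
\end{equation}
The discs $D_j^\pm$ form a locally finite family. So the plane is exhausted by Jordan domains $\Omega_N$ which contain the discs with $j\le N$ and miss the others. We draw $\B_N$ in $\Omega_N\setminus\overline\Omega_{N-1}$ and let $\G_N$ be the part of $\G$ over $\overline\Omega_N$.

Let $G$ be the group generated by the $\g_j$. Let $G^j$ be the set of reduced words, including the empty one, whose rightmost letter is not $\g_j^{\pm1}$.

\begin{lem}
For $1\ne\g\in G^j$ with leftmost letter $\g_k^{\pm1}$, the points $\g\a_j,\g\b_j$ lie in $D_k^\pm$, and
\begin{equation}\label{sum}
\sum_{1\ne\g\in G^j}\la\g\a_j\ra^2\,|\g\a_j-\g\b_j|\le C\eta\,\sigma_j,\qquad
c:=\sum_{1\ne\g\in G}\ \lim_{\l\to\infty}\l^2\g'(\l)=O(\eta).
\end{equation}
Both series have summable majorants independent of the parameters $\a,\b,q$.
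\end{lem}
{\it Proof.} If $\l\notin D_k^-$, then $|\l-\b_k|\ge1/5$, and so $|\zeta_k(\l)|\le Cp_k$. Hence $|\zeta_k(\g_k\l)|\le\frac12|q_k|^{1/2}$, and in particular $\g_k\l\in D_k^+$. By (\ref{peetre}),
$$|\g_k'(\l)|=|q_k|\,\frac{|\g_k\l-\b_k|^2}{|\l-\b_k|^2}\le\frac{\chi_k}{\la\l\ra^2},\qquad \chi_k=Ct_kp_k^4 .$$
The same holds for $\g_k^{-1}$ with the two discs interchanged. Now apply the chain rule and the identity $(\g x-\g y)^2=\g'(x)\g'(y)(x-y)^2$. We find that $|\g\a_j-\g\b_j|$ is at most $C\sigma_j$ times the product of the $\chi_k$ over the letters of $\g$. The terms of $c$ are bounded by the same products. Since $\sum\chi_kp_k^2\le C\eta$, summation over words is bounded by a geometric series. The lemma is proved.

\medskip
Consider the classical series
\begin{equation}\label{omega}
\omega_j=\sum_{\g\in G^j}\Big(\frac1{\l-\g\a_j}-\frac1{\l-\g\b_j}\Big)d\l ,
\end{equation}
\begin{equation}\label{per}
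\hat B_{jk}\equiv\sum_\g\ln\frac{(\a_k-\g\a_j)(\b_k-\g\b_j)}{(\a_k-\g\b_j)(\b_k-\g\a_j)}\pmod{2\pi i},
\end{equation}
\begin{equation}\label{uvw}
\hat U_j=S_j^1,\quad \hat V_j=S_j^2,\quad \hat W_j=S_j^3-3cS_j^1,\qquad
S_j^l=\sum_{\g\in G^j}\big((\g\a_j)^l-(\g\b_j)^l\big).
\end{equation}
The sum in (\ref{per}) is over the words of $G^j$ whose leftmost letter is not $\g_k^{\pm1}$, and for $j=k$ the term $\g=1$ is replaced by $\ln q_j$. For a group of finite rank with absolutely convergent series, (\ref{omega}) and (\ref{per}) are the normalized differentials and their periods, and $\hat B,\hat U,\hat V,\hat W$ satisfy (\ref{kp}) with some constant $\hat d$; see \cite{kr1} and \cite[Chapter 5]{bbeim}. (The number $c$ is the regular part of the normalized bidifferential at $\l=\infty$. The term $-3cS^1_j$ absorbs the additive constant in the usual formula for the solution.)

\begin{lem}
The surface $\G$ is regular, its period matrix is $\hat B$, and $\hat B,\hat U,\hat V,\hat W$ satisfy all the equations (\ref{kp}) with some $\hat d$. Moreover,
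\begin{equation}\label{e1}
\hat U_j=\a_j-\b_j+O(\eta\sigma_j),\quad \hat V_j=\a_j^2-\b_j^2+O(\eta\sigma_j),\quad \hat W_j=O(p_j^3),
\end{equation}
\begin{equation}\label{e2}
e^{\hat B_{jj}}=q_je^{h_j},\quad h_j=O(\eta),\qquad \re\hat B[n]\le\sum n_j^2\ln(Ct_jp_j^2),
\end{equation}
and for $j\ne k$
\begin{equation}\label{e3}
|\re\hat B_{jk}|\le\ln(Cp_k^2),\qquad \hat B_{jk}\equiv O(\sigma_jp_k^2)\pmod{2\pi i}.
\end{equation}
\end{lem}
{\it Proof.} The estimates (\ref{e1}) follow from (\ref{sum}). In a term of (\ref{per}) with $\g\ne1$, the points $\g\a_j,\g\b_j$ lie in one disc, which is at distance at least $1/2$ from $\a_k,\b_k$. With the natural branch of the logarithm this term is $O(|\g\a_j-\g\b_j|)$. So these terms add up to $O(\eta\sigma_j)$, and for $j=k$ we call their sum $h_j$. For $j\ne k$ the cross-ratio $X$ corresponding to $\g=1$ satisfies, by (\ref{peetre}),
$$|X^{\pm1}-1|\le C\,u_ju_k\,p_k/p_j\le C\sigma_jp_k^2 .$$
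This gives (\ref{e3}).

The same bounds hold for the group generated by $\g_1,\ldots,\g_N$, and by Lemma 3.1 its series tend to (\ref{omega})--(\ref{uvw}) as $N\to\infty$. Hence the $\omega_j$ are normalized holomorphic differentials on $\G$ with periods $\hat B$. They are square integrable by Fatou's lemma. The last inequality in (\ref{e2}) holds for each $N$ by (\ref{ann}) and (\ref{handle}), and so it holds in the limit. Together with (\ref{e1}) it gives summable majorants for the series in (\ref{kp}). The equation with $\e=0$, in which the coefficient of $d$ is $1+O(\eta)$, shows that the constants $\hat d$ converge. Then all the equations pass to the limit.

Separation implies $\sum p_j^{-3}<\infty$, and $\tau_j\le Cp_j^{-38}$. Thus (i) holds with the exponent $1/4$. To prove (ii), let $\omega$ be square integrable with zero $\A$-periods. Then $\omega=df$ on $F$. On $H_j$, with the coordinate $\xi=\zeta_j/r_j$, write $f=f_++f_-$, where $f_-$ is the sum of the negative powers of $\xi$. The differentials $df_\pm$ are orthogonal on $H_j$. Fix a smooth function $\varphi$ equal to $0$ for $|\xi|\le1/2$ and to $1$ near $|\xi|=1$. In the disc $|\xi|<1$ around $\a_j$ replace $f$ by $f_++\varphi f_-$. The Laurent expansion shows that $\|d(\varphi f_-)\|\le C\tau_j\|\omega\|_{H_j}$. Do the same around $\b_j$, where $df_+$ and $df_-$ exchange roles. The result is a smooth function $\tilde f$ on $\mathbb C$ with square integrable gradient, and
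$$\|\partial\tilde f\|\ge(1-C\eta)\|\omega\|,\qquad \|\bar\partial\tilde f\|\le C\eta\|\omega\| .$$
By Plancherel's theorem the two left hand sides are equal. Hence $\omega=0$, and the lemma is proved.

\begin{lem}
The parameters $\a_j,\b_j,q_j$ can be chosen so that $\hat U=U$, $\hat V=V$ and $e^{\hat B_{jj}}=e^{B_{jj}}$ for all $j$.
\end{lem}
{\it Proof.} Put $q_j=e^{B_{jj}+s_j}$ with $|s_j|\le1$. Then $|q_j|\le3t_j$ by (\ref{adm}). Let $\hat a_j,\hat b_j$ be the spectral parameters of $\hat U,\hat V$. By (\ref{e1}),
$$\hat V_j/\hat U_j-(\a_j+\b_j)=O(\eta\sigma_jp_j/u_j)=O(\eta),$$
and therefore $\hat a_j-\a_j$ and $\hat b_j-\b_j$ are $O(\eta)$. It follows that
$$(\a_j,\b_j,s_j)\longmapsto(a_j+\a_j-\hat a_j,\ b_j+\b_j-\hat b_j,\ -h_j)$$
maps the product of the closed discs in which the parameters vary into itself. By Lemma 3.1 this map is continuous in the product topology. The Schauder--Tychonoff theorem gives a fixed point, which is the required choice.

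\section{Uniqueness of the solution}

Fix a Schottky group as in Section 3 with $\hat U=U$, $\hat V=V$. Replace $\mu_j$ by $C\mu_j^2$ and $t_j$ by $Ct_j\mu_j^2$. By Lemma 3.2, both the data of this group and the data in condition $(B)$ then satisfy
\begin{equation}\label{class}
\re B[n]\le\sum n_j^2\ln t_j,\qquad |\re B_{jk}|\le\ln\mu_k\ \ (j\neq k),\qquad |W_j|\le\mu_j^3 ,
\end{equation}
where now $\sum t_j\mu_j^{18}\le C\eta$. In this section a {\it solution} is a triple $(B,W,d)$ which satisfies (\ref{class}) and the equations listed in $(B)$. Put
$$M(n)=\prod_k\mu_k^{|n_k|},\qquad T(n)=\prod_k(t_k\mu_k^2)^{|n_k|}.$$
Since $\mu_k\ge2$, we have $\sum|n_k|\mu_k^l\le M(n)^l$ for $l\ge1$. So $|U(n)|$, $|V(n)|$, $|W(n)|$ are at most $M(n)$, $M(n)^2$, $M(n)^3$ respectively. Summing a product of geometric series gives
\begin{equation}\label{T}
\sum_{n\ne0}T(n)\,M(n)^{16}\le C\eta .
\end{equation}

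For $\e=0,\ e_j,\ e_j\pm e_i$ (with $i\ne j$) set
$$F_\e=\sum_nP(\e+2n)\,g_\e(n),\qquad g_\e(n)=e^{B[n]+B(n,\e)},$$
where $n$ runs over the vectors with $\e_kn_k\ge0$ for all $k$. For these $n$ the diagonal entries of $B$ contribute a non-positive real part to $B(n,\e)$. Hence $|g_\e(n)|\le T(n)$. Since $P$ is even, the equations in $(B)$ take the form
\begin{equation}\label{sys}
F_0=0,\qquad F_{e_j}=0,\qquad e^{B_{ij}}F_{e_j+e_i}+F_{e_j-e_i}=0 .
\end{equation}
Write $W_j=a_j^3-b_j^3+w_j$. A direct expansion gives, for every $m\in L$,
\begin{equation}\label{exp}
P(e_j+m)=P(m)-4w_j\,(U_j+U(m))+6U_j^2\,U(m)^2+U_j\Lambda_j(m),
\end{equation}
where
$$\Lambda_j(m)=-12a_jb_jU(m)+6(a_j+b_j)V(m)+4U(m)^3-4W(m).$$
The function $\Lambda_j$ is odd, and $|\Lambda_j(m)|\le Cp_jM(m)^3$.

\begin{lem}
Every solution satisfies
\begin{equation}\label{apr}
|d|\le C\eta,\qquad |w_j|\le C\eta\,p_j,\qquad |P(e_j+m)|\le Cu_jp_j\,M(m)^4 .
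\end{equation}
\end{lem}
{\it Proof.} The terms of $F_0$ and $F_{e_j}$ with $n=0$ are $d$ and $d-4U_jw_j$. By (\ref{T}) the equation $F_0=0$ gives $|d|\le C\eta(1+|d|)$. By (\ref{exp}) the equation $F_{e_j}=0$ gives $u_j|w_j|\le C\eta\,u_j(|w_j|+p_j)$. This proves the first two bounds, and the third follows from (\ref{exp}).

\medskip
For two distant handles with close spectral parameters, the individual terms of $F_{e_j+e_i}$ with $n\ne0$ can be much larger than the term with $n=0$. For the solution given by the Schottky group they cancel in pairs. We mark the quantities attached to this solution by hats.

\begin{lem}
For $i\ne j$ we have $|\hat F_{e_j+e_i}|\ge u_jp_j/(4p_i)$.
\end{lem}
{\it Proof.} We omit the hats in this proof. We use the inequality
\begin{equation}\label{mv}
|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|).
\end{equation}
Let $\e=e_j$ or $e_i+e_j$, and let $n$ vanish on the support of $\e$. Then (\ref{e3}) and (\ref{mv}) give
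\begin{equation}\label{odd}
|g_\e(n)-g_\e(-n)|\le C\Big(\sum_k\e_k\sigma_k\Big)M(n)^2\,T(n).
\end{equation}

First we improve the bound on $w_j$. In $F_{e_j}$ the terms with $n_j>0$ add up to $O(\eta)$, since $u_jp_j\le M(n)^2$ for them. In the other terms use (\ref{exp}) and group $n$ with $-n$. By (\ref{odd}) the odd function $U_j\Lambda_j$ contributes $O(\eta u_jp_j\sigma_j)=O(\eta u_j^2)$. Hence $u_j|w_j|\le C\eta\,u_j(|w_j|+u_j)$, that is,
\begin{equation}\label{w}
|w_j|\le C\eta\,u_j .
\end{equation}

Now let $\e=e_i+e_j$, and put $u=U(\e)$, $v=V(\e)$, $w=W(\e)$ and
$$D=u_iu_j\,|a_i-b_j|\,|a_j-b_i| .$$
All four factors are at least $1$, and $u=(a_i-b_j)+(a_j-b_i)$. Together with (\ref{peetre}) this gives
\begin{equation}\label{D}
u_iu_j|u|\le2D,\qquad u_i^2,\,u_j^2\le3D,\qquad u_iu_j\max(p_j/p_i,\,p_i/p_j)\le4D .
\end{equation}
The two-soliton identity reads
$$P(\e)=12\,U_iU_j(a_i-b_j)(a_j-b_i)-4u\,(w_i+w_j)+d .$$
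By (\ref{w}) and (\ref{D}) it follows that $|P(\e)|=(12+O(\eta))D$.

If $n_i>0$, then $\mu_i\le M(n)$. So (\ref{apr}) and (\ref{D}) give $|P(\e+2n)|\le CD\,M(n)^{13}$. By symmetry the same holds if $n_j>0$. These terms contribute $O(\eta D)$ to $F_\e$.

If $n_i=n_j=0$, put $m=2n$ and split $P(\e+m)$ into its even and odd parts in $m$. The even part is $P(\e)+P(m)-d+6u^2U(m)^2=O(D\,M(n)^8)$. The odd part is
$$4(u^3-w)\,U(m)+6v\,V(m)+4u\,(U(m)^3-W(m)).$$
Since $u^3-w=3U_iU_ju-3a_ib_iU_i-3a_jb_jU_j-w_i-w_j$, the odd part is bounded by $C(u_ip_i+u_jp_j+D)M(n)^6$. Grouping $n$ with $-n$ gains the factor $\sigma_i+\sigma_j\le2$ from (\ref{odd}), and by (\ref{D})
$$(u_ip_i+u_jp_j)(\sigma_i+\sigma_j)=u_i^2+u_j^2+u_iu_j\Big(\frac{p_i}{p_j}+\frac{p_j}{p_i}\Big)\le14D .$$
Thus all the terms with $n\ne0$ add up to $O(\eta D)$. Hence $|F_\e|\ge D\ge u_jp_j/(4p_i)$. The lemma is proved.

\begin{lem}
If a solution $(B,W,d)$ has $e^{B_{jj}}=e^{\hat B_{jj}}$ for all $j$, then $B\equiv\hat B\pmod{2\pi i}$, $W=\hat W$ and $d=\hat d$.
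\end{lem}
{\it Proof.} Change $B$ modulo $2\pi i$ so that $B-\hat B$ has zero diagonal and the imaginary parts of its entries lie in $[-\pi,\pi]$. Let $\Delta$ be the least number such that
$$|d-\hat d|\le\Delta,\qquad |w_j-\hat w_j|\le\Delta\,p_j,\qquad |B_{jk}-\hat B_{jk}|\le\Delta\,\mu_k^7$$
for all $j,k$. It is finite by (\ref{class}) and Lemma 4.1. From (\ref{mv}) we get
\begin{equation}\label{dg}
|g_\e(n)-\hat g_\e(n)|\le3\Delta\,M(n)^8\,T(n).
\end{equation}
We also have $(P-\hat P)(m)=d-\hat d-4U(m)(W-\hat W)(m)$, and so
\begin{equation}\label{dP}
|(P-\hat P)(m)|\le C\Delta M(m)^2,\qquad |(P-\hat P)(e_j+m)|\le C\Delta\,u_jp_jM(m)^2 .
\end{equation}
Subtract the first two equations (\ref{sys}) for the two solutions. Estimating the terms with $n\ne0$ by (\ref{T}), (\ref{apr}), (\ref{dg}) and (\ref{dP}), we obtain
\begin{equation}\label{dw}
|d-\hat d|\le C\eta\Delta,\qquad |w_j-\hat w_j|\le C\eta\Delta\,p_j .
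\end{equation}
Therefore (\ref{dP}) holds with $\eta\Delta$ in place of $\Delta$. Apply this to $m=\pm e_i+2n$, including $n=0$, and note that $M(m)\le\mu_iM(n)^2$. Together with (\ref{apr}) and (\ref{dg}) it gives
$$|F_{e_j\pm e_i}-\hat F_{e_j\pm e_i}|\le C\eta\Delta\,u_jp_j\,\mu_i^4 .$$
The third equation (\ref{sys}) for the two solutions implies
$$\big(e^{B_{ij}}-e^{\hat B_{ij}}\big)\hat F_{e_j+e_i}
=-e^{B_{ij}}\big(F_{e_j+e_i}-\hat F_{e_j+e_i}\big)-\big(F_{e_j-e_i}-\hat F_{e_j-e_i}\big).$$
By Lemma 4.2 the factor $u_jp_j$ cancels, and $|e^{B_{ij}}-e^{\hat B_{ij}}|\le C\eta\Delta\mu_i^6$. Both exponentials have modulus at least $1/\mu_i$. Hence
$$|B_{ij}-\hat B_{ij}|\le C\eta\Delta\,\mu_i^7$$
for every ordered pair $i\ne j$. With (\ref{dw}) this says that $\Delta\le C\eta\Delta$. For small $\eta_0$ we conclude that $\Delta=0$, and the lemma is proved.

\medskip\noindent
{\bf Proof of Theorem 1.2.} Clearly $(A)$ implies $(B)$. If $(B)$ holds, take the group of Lemma 3.3. By Lemma 4.3 we have $B\equiv\hat B$, and by Lemma 3.2 this is the period matrix of a regular surface. So $(C)$ holds. If $(C)$ holds, then by Lemma 3.2 all the equations (\ref{kp}) are satisfied with $\hat W,\hat d$. Lemma 4.1 gives $|\hat W_j|\le(p_j-1)^3+C\eta p_j\le p_j^3$, which is the bound required in $(A)$. Theorem 1.2 is proved.

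\end{document}
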